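# The exact domains of attraction of self-similar solutions of generalized Maxwell models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobylev, Cercignani and Gamba proved self-similar asymptotics for generalized Maxwell models when $1-u_0(x)=x^p+O(x^{p+\varepsilon})$ and $p$ is below a critical exponent $p_0$. We give a necessary and sufficient condition for self-similar asymptotics under an arbitrary time-dependent scaling. It applies to non-lattice models and to all isotropic or nonnegative initial laws. The condition is that the logarithmic tail index, truncated at $p_0$, exists and is positive. Regular variation is not required, and the critical regime is included. Below $p_0$ we also determine the scale.

## 1. Introduction

### 1.1 The model

Let $(a_1,\dots,a_N)$ be a random vector of random finite length. The generalized Maxwell model of [BCG] is
$$
\partial_tu(x,t)+u(x,t)=\mathbb E\prod_{i=1}^N u(a_ix,t),\qquad u(x,0)=u_0(x),\qquad x\ge0,\quad |u|\le 1. \tag{1}
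$$
Put
$$
Lf(x)=\mathbb E\sum_i f(a_ix),\qquad \Phi(\theta)=\mathbb E\sum_i a_i^\theta-1,\qquad \mu(\theta)=\Phi(\theta)/\theta .
$$
We assume the following throughout.

- **(H1)** $N\ge1$, all $a_i>0$, and $\mathbb P(N\ge2)>0$.
- **(H2)** There is no $r>1$ such that almost surely all $a_i\in r^{\mathbb Z}$.
- **(H3)** Either $\Phi$ is finite on $[0,p_0]$ for some $p_0\in(0,\infty)$ with $p_0\Phi'(p_0-)=\Phi(p_0)$, or $\Phi$ is finite on $[0,\infty)$ and there is no such point. In the second case we set $p_0=\infty$.

In [BCG], $N$ and the $a_i$ are bounded, so (H3) is automatic. The function $\Phi$ is strictly convex, and $\mu'<0$ on $(0,p_0)$, with $\mu(0+)=\infty$.

For each finite $p\in(0,p_0]$ there is a self-similar solution $\psi_p(xe^{\mu(p)t})$ of (1), where
$$
\psi_p(x)=\mathbb E\,e^{-W_px^p}.
$$
The law of $W_p>0$ is unique up to a constant factor (Fact A below).

### 1.2 Previous results

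The problem is to decide when $u(x/s(t),t)$ has a nontrivial limit for some scale $s(t)$. In our variables, the best known results are these.

| Initial datum as $x\downarrow0$ | Scale $s(t)$ | Source |
|---|---|---|
| $1-u_0=x^p+O(x^{p+\varepsilon})$, $p<p_0$ | $e^{\mu(p)t}$ | [BCG, Thm 7.2, Prop. 9.1, Thm 11.1] |
| $1-u_0\sim Cx^p$, $p<p_0$ | $e^{\mu(p)t}$ | Bassetti–Ladelli [BL] |
| $1-u_0\sim Cx^{p_0}$ | $t^{-1/(2p_0)}e^{\mu(p_0)t}$ | Bogus–Buraczewski–Marynych [BBM] |
| $1-u_0=O(x^q)$, $q>p_0$ | $t^{-3/(2p_0)}e^{\mu(p_0)t}$ | Buraczewski–Kolesko–Meiners [BKM] |

The last three results concern transforms of probability laws on $\mathbb R$. All four give sufficient conditions only. For the unscaled problem, see Example 2 in Section 7.

In the variable $-\log x$, equation (1) is a nonlocal Fisher–KPP equation. For the classical Fisher–KPP equation, Bramson [Br] determined the domains of attraction of all travelling waves, using Brownian bridge estimates. His theorem suggested the form of our criterion. In nonlocal settings, step data were treated by Aïdékon [Ai] and Graham [Gr]. I know of no earlier nonlocal counterpart of Bramson's characterization.

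### 1.3 New results

We consider two classes of initial data, each with a function $\omega$ that measures the tail.

- **Class (M).** The function $u_0:[0,\infty)\to[0,1]$ is nonincreasing and left-continuous, with $u_0(0)=u_0(0+)=1$ and $u_0\not\equiv1$. Put $\omega=1-u_0$. This class contains the Laplace transforms of all laws $\ne\delta_0$ on $[0,\infty)$.
- **Class (F).** Here $u_0(x)=\mathbb E\cos(\sqrt x\,X)$, where $X$ is real, symmetric and not a.s. zero. Put $\omega(x)=\mathbb E\min(1,xX^2)$. With $x=|k|^2$, this class contains the Fourier transforms of all isotropic laws $\neq\delta_0$ on $\mathbb R^d$, $d\ge1$.

We exclude one degenerate situation: $p_0=\infty$ together with $\omega(x)=O(x^q)$ for every $q$. It cannot occur for Laplace or Fourier transforms, for which $\omega(x)\ge cx$ near $0$. We interpret $\log 0/\log x$ as $+\infty$.

**Theorem 1.** *Let $u_0$ belong to (M) or (F). The following are equivalent.*

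*(i) There are $s(t)>0$ and a function $\Psi$ in the same class such that $u(x/s(t),t)\to\Psi(x)$ as $t\to\infty$, at every continuity point of $\Psi$.*

*(ii) The following limit exists and is positive:*
$$
p=\lim_{x\downarrow0}\ \min\Big\{p_0,\ \frac{\log\omega(x)}{\log x}\Big\}.
$$

*In that case $\Psi$ is a dilation of $\psi_p$, the convergence is locally uniform on $[0,\infty)$, and $s(t+h)/s(t)\to e^{\mu(p)h}$ for every $h$.*

Thus for $p<p_0$ the domain of attraction of $\psi_p$ is exactly $\{\omega=x^{p+o(1)}\}$. That of $\psi_{p_0}$ is exactly $\{\omega\le x^{p_0-o(1)}\}$. No other datum has a nontrivial scaling limit.

**Theorem 2.** *Assume (ii) with $p<p_0$, and choose $s$ so that $\Psi=\psi_p$.*

*(a) If $N$ and the $a_i$ are bounded, then $\mathbb EW_p<\infty$. Normalize $\mathbb EW_p=1$, and let $A(\cdot,t)=e^{t(L-1)}(1-u_0)$ be the solution of the linearized equation. Then $A(x/s(t),t)\to x^p$ locally uniformly on $[0,\infty)$. In particular,*
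$$
1/s(t)\sim\inf\{x:\ A(x,t)\ge1\}.
$$

*(b) Let $u_0\in(\mathrm M)$, and let $\tilde u_0$ be any complex Borel function with $|\tilde u_0|\le1$ and $1-\tilde u_0\sim1-u_0$ at $0$. Then the corresponding solution satisfies $\tilde u(x/s(t),t)\to\psi_p(x)$ for $x>0$.*

Part (b) covers every datum for which $1-\tilde u_0$ is regularly varying of index $p\in(0,p_0)$, including the data in the first row of the table.

Now consider the three Boltzmann equations of [BCG, §2]: (A) elastic, (B) with a cold thermostat, and (C) inelastic.

**Corollary 3.** *Let $f_0\neq\delta_0$ be any isotropic probability measure on $\mathbb R^d$, $d\geq 2$. In each of the models (A), (B), (C), with any coupling constant in (B), the solution converges weakly, after some rescaling of velocities, to a probability measure $\ne\delta_0$ if and only if*
$$
p=\lim_{R\to\infty}\min\Big\{1,\ p_0,\ \frac{-\log f_0(|v|>R)}{2\log R}\Big\}
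$$
*exists and is positive. Up to dilation, the limit has Fourier transform $\psi_p(|k|^2)$. In model (A), some rescaling converges to a Maxwellian if and only if $f_0$ has finite moments of all orders less than $2$.*

**Scope.** Unlike [BL, BBM, BKM], Theorem 1 does not treat asymmetric two-sided laws. At $p=p_0$ the scale is defined from the solution itself, and no explicit formula is claimed. Assumption (H2) cannot be dropped (Example 3).

**Method.** The main new step is Proposition 4, which shows that monotone solutions become invariant under the self-similar group near the front. It treats $p<p_0$ and $p=p_0$ together. It is similar in spirit to Hamilton's gradient estimate [Ha], and it uses the classical fact that a geometric mean of supersolutions is a supersolution. Fourier transforms are then reduced to monotone solutions by analytic continuation. That step uses the exponential bound for conditionally symmetric variables familiar from [dlP].

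## 2. Preliminaries

### Branching representation

Start with one particle of weight $1$. Independently and at rate $1$, each particle of weight $w$ is replaced by particles of weights $wa_1,\dots,wa_N$. Since $\mathbb EN<\infty$, there are finitely many weights $w_i(t)$ at time $t$. Conditioning on the first branching gives the standard representation of the unique solution (see [BBM, BKM]):
$$
u(x,t_0+t)=\mathbb E\prod_i u(w_i(t)x,t_0). \tag{2}
$$

In class (M), write $u_0(x)=\mathbb P(x\Xi\le1)$ with $0\le\Xi<\infty$. Then $u(x,t)=\mathbb P(x\Xi_t\le1)$, where $\Xi_t=\max_i w_i(t)\Xi^{(i)}$.

In class (F), $u(x,t)=\mathbb E\cos(\sqrt xX_t)$, where $X_t=\sum_i\sqrt{w_i(t)}\,X^{(i)}$. We put $\Xi_t=X_t^2$. In both cases superscripts denote independent copies, independent of the weights.

In both classes, (i) says that $\Xi_t/s(t)$ converges in law to a finite variable that is not a.s. zero. We use two elementary facts about such limits.

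- **(T1)** If two scales both give such a limit, their ratio tends to a constant in $(0,\infty)$, and the limits are dilations of one another. This is convergence of types.
- **(T2)** If $\Xi_t/s(t)$ has such a limit, then for $h\ge 0$ the variable $\Xi_{t+h}/s(t)$ converges in law to the time-$h$ evolution of that limit. This follows from (2) and the continuous mapping theorem. The new limit is not a.s. zero, because with probability $e^{-h}$ no branching occurs.

### Logarithmic variables

Put
$$
v(t,y)=1-u(e^{-y},t),\qquad V_i=-\log a_i,\qquad V_i(t)=-\log w_i(t),\qquad K=\mathbb E\sum_i\delta_{V_i}.
$$
The intensity measure of the points $V_i(t)$ is $P_t=e^{-t}\sum_{n\ge 0} t^nK^{*n}/n!$. Write $P_tf(y)=\int f(y+\xi)P_t(d\xi)$. This is the semigroup $e^{t(L-1)}$ in the variable $y$.

When $\Phi(\theta)<\infty$, the function
$$
H_\theta(t,y)=e^{t\Phi(\theta)-\theta y}
$$
satisfies $P_rH_\theta(t)=H_\theta(t+r)$. Hence
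$$
\pi_\theta^r(d\xi)=e^{-\theta\xi-r\Phi(\theta)}P_r(d\xi)
$$
is a probability measure. For every $r>0$ its support is the closed additive semigroup $\Sigma$ generated by $\{0\}\cup\operatorname{supp}K$.

In class (M), $v(t,\cdot)$ is nonincreasing with values in $[0,1]$. We call such a $v$ a *monotone solution*. For a monotone solution define
$$
L_tf(y)=\mathbb E\sum_i f(y+V_i)\prod_{j<i}\big(1-v(t,y+V_j)\big),
$$
$$
Q_{t',t}=e^{-(t-t')}\sum_{n\ge0}\ \int_{t'<t_1<\dots<t_n<t}L_{t_n}\cdots L_{t_1}\,dt_1\cdots dt_n .
$$
These are positive kernels, with $Q_{t',t}\le P_{t-t'}$ and $Q_{t'',t}=Q_{t',t}Q_{t'',t'}$ for $t''\le t'\le t$.

Telescoping the product in (1) gives $\partial_tv+v=L_tv$. Therefore
$$
v(t)=Q_{t',t}\,v(t')\le P_{t-t'}v(t'). \tag{3}
$$
Let $\tilde v=1-\tilde u$ be any other solution, with $|\tilde u|\le1$. The identity
$$
\prod_i u_i-\prod_i\tilde u_i=\sum_i(u_i-\tilde u_i)\prod_{j<i}u_j\prod_{j>i}\tilde u_j
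$$
bounds the difference of the gain terms by $L_t|\tilde v-v|$. Iterating Duhamel's formula gives a refinement of the $L$-Lipschitz estimate of [BCG]:
$$
|\tilde v-v|(t)\le Q_{t',t}\,|\tilde v-v|(t'). \tag{4}
$$

### Three cited results

**Fact A** (Alsmeyer–Biggins–Meiners [ABM, Theorem 1.1]). *Let $(T_1,\dots,T_N)$ be positive, with $1<\mathbb EN<\infty$, and not concentrated on $r^{\mathbb Z}$ for any $r>1$. Suppose $p>0$ and $1=\mathbb E\sum T_i^p<\mathbb E\sum T_i^\theta$ for $0\le\theta<p$. Then there is a finite $W\ge0$, not a.s. zero, with the following property. The solutions of $\psi(x)=\mathbb E\prod\psi(T_ix)$ in class (M) that take some value in $(0,1)$ are exactly the functions $\mathbb Ee^{-CWx^p}$, $C>0$.*

We apply this to $T_i=a_ie^{-\mu(p)\tau}$, where $\tau$ is an independent standard exponential variable and $p\le p_0$ is finite. For $0\le\theta\le p$ we have
$$
\mathbb E\sum_i T_i^\theta=\frac{1+\Phi(\theta)}{1+\theta\mu(p)},
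$$
so the hypotheses hold. This defines $W_p$ and $\psi_p$. The fixed-point equation reads
$$
\psi(x)=\int_0^\infty e^{-\tau}\,\mathbb E\prod_i\psi\big(a_ie^{-\mu(p)\tau}x\big)\,d\tau, \tag{5}
$$
and it says that $\psi(xe^{\mu(p)t})$ solves (1).

By (H1), the only roots of $q=\mathbb Eq^N$ in $[0,1]$ are $0$ and $1$. So $\psi_p(\infty)=0$, and $\psi_p$ is a decreasing real-analytic diffeomorphism from $(0,\infty)$ onto $(0,1)$.

**Fact B** (Biggins [Bi], applied at integer times). *If $g=\inf_{\theta\ge0}(\theta\beta+\Phi(\theta))>0$, then $n^{-1}\log\#\{i:V_i(n)\le\beta n\}\to g$ almost surely.*

**Fact C** ([Fe, §V.4a, Lemma 2]). *Under (H2), for every $\varepsilon>0$ there is a half-line in which every open interval of length $\varepsilon$ meets $\Sigma$.*

## 3. An asymptotic Harnack inequality

**Proposition 4.** *Let $p\in(0,p_0]$ be finite and $c=\mu(p)$. Let $v$ be a monotone solution with $v(0,y)\le M_\theta e^{-\theta y}$ for every $\theta\in(0,p)$. Given $h,z\in\mathbb R$ and $\eta>0$, there is $\delta>0$ such that, for all large $t$ and all $y\ge(c-\delta)t$,*
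$$
|v(t+h,y+z)-v(t,y)|\le\big(|e^{p(ch-z)}-1|+\eta\big)\,v(t,y)+e^{-\delta t}.
$$

**Proof.** Put
$$
\ell=|h|+1,\qquad R=e^{p(ch-z)},\qquad \sigma=|R-1|+\eta,\qquad \tilde v(t,y)=v(t+h,y+z).
$$
Then $\tilde v$ is a solution for $t\ge\ell$. For $0<\theta\le p$ and $\rho>0$, define
$$
H=H_\theta,\qquad b=v+\rho H,\qquad S=\sqrt{bH},\qquad D=\big(|\tilde v-v|-\sigma b\big)_+ .
$$
We have $Q_{t',t}H(t')\le H(t)$. Hence (3), the Cauchy–Schwarz inequality and (4) give
$$
Q_{t',t}b(t')\le b(t),\qquad Q_{t',t}S(t')\le S(t),\qquad D(t)\le Q_{t',t}D(t'). \tag{6}
$$
The key point is that $S$ becomes a uniformly strict supersolution once the evolution is restricted to $\{D>0\}$.

**Claim.** *There is $\gamma\in(0,\min(1,p))$ such that, for all $\theta\in[p-\gamma,p]$, $\rho>0$, $t\ge\ell$ and $y\in\mathbb R$,*
$$
Q_{t+\ell,t+2\ell}\Big[\mathbf 1_{\{D(t+\ell)>0\}}\,Q_{t,t+\ell}S(t)\Big](y)\le(1-\gamma)\,S(t+2\ell,y). \tag{7}
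$$

Suppose the claim is false. Then (7) fails for a sequence of parameters $\gamma_n\to0$, $\theta_n\to p$, $\rho_n$, $t_n$, $y_n$. We suppress $n$ in $t,y,H,b,S,D$, and write $T=t+2\ell$.

*Step 1: $b/H$ is asymptotically constant in probability.* Fix $r\in(0,2\ell]$ and define
$$
\nu_n^r(d\xi)=Q_{T-r,T}(y,y+d\xi)\,\frac{H(T-r,y+\xi)}{H(T,y)},\qquad
f_n^r(\xi)=\frac{(b/H)(T-r,y+\xi)}{(b/H)(T,y)} .
$$
Then $\nu_n^r\le\pi_{\theta_n}^r$, and $\int f_n^r\,d\nu_n^r\le1$ by (6). By (6) and the failure of (7),
$$
\int\sqrt{f_n^r}\,d\nu_n^r=\frac{Q_{T-r,T}S(T-r)(y)}{S(T,y)}\ge\frac{Q_{t,T}S(t)(y)}{S(T,y)}>1-\gamma_n .
$$
It follows that
$$
\nu_n^r(\mathbb R)\ge(1-\gamma_n)^2,\qquad \int\big(\sqrt{f_n^r}-1\big)^2d\nu_n^r\le2\gamma_n .
$$
By Scheffé's lemma, $\pi_{\theta_n}^r\to\pi_p^r$ in total variation. Therefore $\nu_n^r\to\pi_p^r$ in total variation, and $f_n^r\to1$ in $\pi_p^r$-probability.

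*Step 2: pointwise bounds on an interval.* Choose $\varepsilon>0$ with $R(e^{2p\varepsilon}-1)<\eta$. By Fact C there is a bounded open interval $J$ with $\pi_p^\ell(J)>0$ and the following property: for every $\xi\in J\cup(J+z)$, both $(\xi-\varepsilon,\xi)$ and $(\xi,\xi+\varepsilon)$ meet $\Sigma$.

These two intervals have positive $\pi_p^r$-measure. By Step 1, each contains points $\xi_n$ with $f_n^r(\xi_n)\to1$. The function $f_n^r(\xi)e^{-\theta_n\xi}$ is nonincreasing, since it is a positive multiple of $b(T-r,y+\xi)$. Hence, for $\xi\in J\cup(J+z)$,
$$
e^{-p\varepsilon}\le\liminf_n f_n^r(\xi)\le\limsup_n f_n^r(\xi)\le e^{p\varepsilon}. \tag{8}
$$

*Step 3: $D$ vanishes there.* Fix $\xi\in J$. Let $R_n=e^{h\Phi(\theta_n)-\theta_nz}$, so that $R_n\to R$. The shift by $(h,z)$ multiplies $H$ by $R_n$. So at the point $(t+\ell,y+\xi)$ we have
$$
\tilde v-R_nv=b(\cdot+h,\cdot+z)-R_nb=R_n\,b\,\Big(\frac{f_n^{\ell-h}(\xi+z)}{f_n^\ell(\xi)}-1\Big).
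$$
Note that $\ell-h\in[1,2\ell-1]$. By (8) and $v\le b$, at this point
$$
\limsup_n\frac{|\tilde v-v|}{b}\le|R-1|+R(e^{2p\varepsilon}-1)<\sigma .
$$
Thus each $\xi\in J$ eventually lies outside the set $B_n=\{\xi:D(t+\ell,y+\xi)>0\}$. By Step 1 and dominated convergence,
$$
\limsup_n\nu_n^\ell(B_n)\le1-\pi_p^\ell(J)<1.
$$
On the other hand, (6) and the failure of (7) give
$$
1-\gamma_n<\int_{B_n}\sqrt{f_n^\ell}\,d\nu_n^\ell\le\nu_n^\ell(B_n)^{1/2}.
$$
This contradiction proves the claim.

*Step 4: iteration.* Put $\gamma'=\gamma/(2\ell)$. Fix $\theta\in[p-\gamma,p)$ with $\Phi(\theta)-c\theta\le\gamma'/8$, and let $\rho\in(0,1]$. The constants $C$ below do not depend on $\rho$.

By (3), $v\le M_\theta H$. So $\sqrt\rho\,H\le S\le CH$, and for $t\in[\ell,3\ell]$,
$$
D\le v+\tilde v\le CH\le C\rho^{-1/2}S .
$$
Suppose $D(t)\le\Lambda S(t)$ for a constant $\Lambda$. By (6),
$$
D(t+\ell)\le\Lambda\,\mathbf 1_{\{D(t+\ell)>0\}}\,Q_{t,t+\ell}S(t).
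$$
Then (6) and (7) give $D(t+2\ell)\le(1-\gamma)\Lambda S(t+2\ell)$. By induction, for all $t\ge\ell$,
$$
|\tilde v-v|\le\sigma v+C\big(\rho+\rho^{-1/2}e^{-\gamma't}\big)H .
$$
For a given $t$, choose $\rho=e^{-\gamma't}$. Let $\delta=\gamma'/(8+8p)$. For $y\ge(c-\delta)t$ we have $H(t,y)\le e^{\gamma't/4}$. The error term is then at most $2Ce^{-\gamma't/4}$, which is less than $e^{-\delta t}$ for large $t$. ∎

## 4. The speed of a monotone front

In this section $v$ is a monotone solution, and $I(y)=-\log v(0,y)\in[0,\infty]$. The function $I$ is nondecreasing. Condition (ii) says that $\min\{p_0,I(y)/y\}\to p>0$ as $y\to\infty$.

For $0<\theta<p_0$, put
$$
\beta_\theta=-\Phi'(\theta),\qquad g_\theta=\Phi(\theta)+\theta\beta_\theta=\theta\big(\mu(\theta)+\beta_\theta\big)>0 .
$$

**Lemma 5.** *Let $0<\theta<p_0$ and $g<g_\theta$. There is $t_1$ such that, for all $t\ge t_1$, $t_0\ge0$ and $Y\in\mathbb R$,*
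$$
v(t_0,Y)\ge e^{-gt}\quad\Longrightarrow\quad v(t_0+t,\,Y-\beta_\theta t)\ge 3/4 .
$$

**Proof.** Let $Z_t=\#\{i:V_i(t)\le\beta_\theta t\}$. Choose $\theta'\in(\theta,p_0)$ with $g_{\theta'}>g$, and note that $\beta_{\theta'}<\beta_\theta$. By Fact B and convexity, at time $n=\lfloor t\rfloor$ there are $e^{g_{\theta'}n+o(n)}$ particles to the left of $\beta_{\theta'}n$. Each of them independently stays unchanged during $[n,n+1]$ with probability $e^{-1}$. Hence $e^{-gt}Z_t\to\infty$ in probability. By (2) and monotonicity,
$$
1-v(t_0+t,Y-\beta_\theta t)\le\mathbb E\,(1-v(t_0,Y))^{Z_t}\le\mathbb E\exp(-e^{-gt}Z_t)\to0 .\qquad∎
$$

**Lemma 6.** *(a) Assume (ii). If $c'>\mu(p)$, then $v(t,c't)\to0$. If $c'<\mu(p)$, then $v(t,c't)\ge3/4$ for all large $t$.*

*(b) Suppose there is $c\in\mathbb R$ such that, along the integers, $v(n,c'n)\to0$ for every $c'>c$ and $\liminf v(n,c'n)>0$ for every $c'<c$. Then (ii) holds.*

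**Proof.** (a) For $0<\theta<p$, (3) gives $v\le M_\theta H_\theta$. Letting $\theta\uparrow p$ proves the first assertion.

For the second, suppose first that $p=p_0$. Fix $Y$ with $v(0,Y)>0$. By Lemma 5, $v(t,Y+\Phi'(\theta)t)\ge3/4$ for large $t$. This suffices, because $\Phi'(\theta)\to\mu(p_0)$ as $\theta\uparrow p_0$.

Now suppose $p<p_0$. Take $p<\theta'<\theta<p_0$ and $Y=g_\theta t/\theta$. Lemma 5 with $g=g_\theta\theta'/\theta$ gives, for large $t$,
$$
I(g_\theta t/\theta)\le\theta' g_\theta t/\theta\quad\Longrightarrow\quad v(t,\mu(\theta)t)\ge3/4 . \tag{9}
$$
Under (ii) the premise holds for all large $t$. Let $\theta\downarrow p$.

(b) Put $p=\min\{p_0,\liminf I(y)/y\}$, which is finite by our standing exclusion. If $p=p_0$, then (ii) holds. So assume $p<p_0$.

Since $I$ is monotone, the premise of (9) holds for infinitely many integers $t$ whenever $p<\theta'<\theta<p_0$. Thus $c\ge\mu(\theta)$ for all $\theta\in(p,p_0)$. This forces $p>0$ and $c\ge\mu(p)$.

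It remains to exclude $\limsup I(y)/y>p$. Suppose $I(y_k)\ge p'y_k$ with $p'>p$ and $y_k\to\infty$. Choose $\kappa\in(0,1)$ with $p'(1-\kappa)>p(1+\kappa)+\kappa$. Let $n$ be the least integer for which $Y=ng_p/p$ satisfies $(1-\kappa)Y\ge y_k$. By monotonicity, for large $k$,
$$
I(y)\ge py+\kappa Y\qquad\text{for }|y-Y|\le\kappa Y. \tag{10}
$$
Fix a small $\delta\in(0,1)$ with $0<p-\delta$ and $p+\delta<p_0$. We claim that, for large $k$,
$$
py-I(y)\le\delta|y-Y|-\delta\kappa Y/2\qquad\text{for all }y\in\mathbb R. \tag{11}
$$
For $|y-Y|\le\kappa Y$ this follows from (10). For $|y-Y|>\kappa Y$, the right side is at least $\delta|y-Y|/2$. For every $\varepsilon>0$, the left side is then at most
$$
\varepsilon|y|+C_\varepsilon\le\varepsilon(1+1/\kappa)|y-Y|+C_\varepsilon .
$$
Taking $\varepsilon$ small and then $k$ large proves (11).

By (11), $v(0,y)\le e^{-\delta\kappa Y/2}\sum_\pm e^{-py\mp\delta(y-Y)}$. So (3) gives
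$$
v(n,y)\le e^{-\delta\kappa Y/2}\sum_\pm\exp\big(-py\mp\delta(y-Y)+n\Phi(p\pm\delta)\big).
$$
Take $y=(\mu(p)-\delta^2)n$, so that $y-Y=(\Phi'(p)-\delta^2)n$. By Taylor's formula, the right side is at most
$$
2\exp\Big(n\Big[-\frac{\delta\kappa g_p}{2p}+O(\delta^2)\Big]\Big).
$$
For small $\delta$ this tends to $0$ as $k\to\infty$. Since $\mu(p)-\delta^2<c$, this contradicts the hypothesis. ∎

## 5. Proof of Theorem 1

### 5.1 Sufficiency in class (M)

Assume (ii), put $c=\mu(p)$, and let
$$
m(t)=\inf\{y:\ v(t,y)\le1/2\}.
$$
By Lemma 6(a), $m(t)=ct+o(t)$. So Proposition 4 applies at $m(t)+y$ for every fixed $y$.

By Helly's theorem, every sequence of times tending to infinity has a subsequence $t_n$ along which $v(t_n,m(t_n)+y)\to\varphi(y)$ for all $y$, with $\varphi$ nonincreasing. Proposition 4 with $h=0$ gives
$$
|\varphi(y+z)-\varphi(y)|\le|e^{-pz}-1|.
$$
So $\varphi$ is continuous, and $\varphi(0)=1/2$. Proposition 4 with $(h,z)=(-\tau,-c\tau)$ gives
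$$
v(t_n-\tau,\,m(t_n)+y)\to\varphi(y+c\tau)\qquad\text{for all }\tau,y .
$$
Now use Duhamel's formula
$$
1-v(t,y)=e^{-t}(1-v(0,y))+\int_0^te^{-\tau}\,\mathbb E\prod_i\big(1-v(t-\tau,y+V_i)\big)\,d\tau
$$
at the point $(t_n,m(t_n)+y)$. By dominated convergence, $\psi(x)=1-\varphi(-\log x)$ satisfies (5). Its limit $\psi(0+)\ge1/2$ is a root of $q=\mathbb Eq^N$, so it equals $1$.

By Fact A, $\psi(x)=\psi_p(Cx)$, and $C$ is determined by $\psi(1)=1/2$. The limit therefore does not depend on the subsequence. The functions involved are monotone with values in $[0,1]$, and the limit decreases continuously from $1$ to $0$. Hence, with $s(t)=Ce^{m(t)}$,
$$
\sup_{x\ge0}|u(x/s(t),t)-\psi_p(x)|\to0 . \tag{12}
$$

### 5.2 Sufficiency in class (F)

Put $Y_t=\sum_iw_i(t)(X^{(i)})^2$. Conditionally on the weights and on the $|X^{(i)}|$, the variable $X_t$ is a sum with independent random signs. Its conditional second moment is $Y_t$, and its conditional fourth moment is at most $3Y_t^2$. The Paley–Zygmund and Jensen inequalities give
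$$
\tfrac1{24}\,\mathbb E\min(1,xY_t)\le\mathbb E\min(1,xX_t^2)\le\mathbb E\min(1,xY_t). \tag{13}
$$

*A family of monotone solutions.* For real $|\alpha|<1$, let $k_\alpha(r)=\cosh(\alpha\sqrt r)\,e^{-r/2}$. Its logarithmic derivative lies in $[-1/2,-(1-\alpha^2)/2]$. So $k_\alpha$ is decreasing, and
$$
e^{-r/2}\le k_\alpha(r)\le e^{-(1-\alpha^2)r/2}.
$$
Define
$$
U_\alpha(x,t)=\mathbb E\exp\big(\alpha\sqrt xX_t-xY_t/2\big)=\mathbb E\prod_ik_\alpha\big(xw_i(t)(X^{(i)})^2\big).
$$
By (2), $U_\alpha$ solves (1). Its initial datum belongs to (M), and $1-U_\alpha(\cdot,0)$ lies between two positive multiples of $\omega$. Moreover,
$$
U_0(x,t)\le U_\alpha(x,t)\le U_0((1-\alpha^2)x,t). \tag{14}
$$

Assume (ii). By (12) there are scales $s_\alpha(t)$ with $U_\alpha(x/s_\alpha(t),t)\to\psi_p(x)$ uniformly in $x$. By (14), all limit points of $s_\alpha/s_0$ lie in $[1-\alpha^2,1]$.

The case $\alpha=0$ shows that $Y_t/s_0(t)$ converges in law to a finite, a.s. positive variable. By (13), the pair $(X_t/\sqrt{s_0(t)},\,Y_t/s_0(t))$ is tight as $t\to\infty$. Let $(X_*,Y_*)$ be a subsequential limit. By (13) again, $X_*$ is not a.s. zero.

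*Identification of the limit.* For $x>0$, put
$$
F(x,\alpha)=\mathbb E\exp(\alpha\sqrt xX_*-xY_*/2).
$$
If $q>1$ and $q\alpha^2\le1$, averaging over the signs gives
$$
\mathbb E\exp\big(q\alpha\sqrt xX_t-qxY_t/2\big)\le1\qquad\text{for all }x,t .
$$
This uniform integrability lets us pass to the limit in $U_\alpha(x/s_0(t),t)$. So for each real $|\alpha|<1$ there is $C(\alpha)\in[1-\alpha^2,1]$ with
$$
F(x,\alpha)=\psi_p(C(\alpha)x)\qquad\text{for all }x>0. \tag{15}
$$

We extend (15) to imaginary $\alpha$. The function $F(x,\cdot)$ is holomorphic in the strip $|\operatorname{Re}\alpha|<1$. It is real on the imaginary axis, since $(X_*,Y_*)$ and $(-X_*,Y_*)$ have the same law.

Given $B>0$, choose $x_0>0$ so small that $F(x_0,i\zeta)\in(0,1)$ for all real $|\zeta|\le B$. The inverse $\psi_p^{-1}$ extends holomorphically to a neighbourhood of $(0,1)$. Hence
$$
\tilde C(\alpha)=\psi_p^{-1}(F(x_0,\alpha))/x_0
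$$
is holomorphic near the segment $i[-B,B]$ and positive on it. By (15), it equals $C(\alpha)$ for small real $\alpha$.

For each fixed $x>0$, the functions $F(x,\alpha)$ and $\psi_p(\tilde C(\alpha)x)$ are holomorphic in a connected neighbourhood of the segment, and they agree for small real $\alpha$. So they agree on the segment. Since $B$ is arbitrary, for every real $\zeta$ there is $C_\zeta>0$ with $F(x,i\zeta)=\psi_p(C_\zeta x)$ for all $x>0$.

Let $C\in[0,\infty]$ be a limit point of $C_\zeta/\zeta^2$ as $\zeta\to\infty$. Then
$$
\mathbb E\cos(\sqrt xX_*)=\lim_{\zeta\to\infty}F(x/\zeta^2,i\zeta)=\psi_p(Cx),\qquad x>0.
$$
Continuity at $x=0$ excludes $C=\infty$. The case $C=0$ is excluded because $X_*$ is not a.s. zero.

*Choice of scale.* We have shown that every subsequential limit of $X_t/\sqrt{s_0(t)}$ has the law of $\sqrt C\,X_\infty$ for some $C\in(0,\infty)$, where $X_\infty$ is symmetric with transform $\psi_p$. In particular,
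$$
\limsup_{t\to\infty}\mathbb P(X_t=0)\le\mathbb P(X_\infty=0)<\mathbb Ee^{-X_\infty^2}<1 .
$$
So for large $t$ there is a unique $s(t)$ with $\mathbb Ee^{-X_t^2/s(t)}=\mathbb Ee^{-X_\infty^2}$. Along a subsequence with limit $\sqrt C X_\infty$, monotonicity gives $s/s_0\to C$. Therefore $X_t/\sqrt{s(t)}\to X_\infty$ in law, and $u(x/s(t),t)\to\psi_p(x)$ locally uniformly.

### 5.3 Necessity and the remaining assertions

Assume (i). By (T2), both $\Xi_{n+1}/s(n)$ and $\Xi_{n+1}/s(n+1)$ converge in law to variables that are not a.s. zero. By (T1), $s(n+1)/s(n)$ converges in $(0,\infty)$. Hence $n^{-1}\log s(n)\to c$ for some $c\in\mathbb R$.

In class (M) we have $v(n,c'n)=\mathbb P(\Xi_n>e^{c'n})$. So the hypothesis of Lemma 6(b) holds, and (ii) follows.

In class (F), consider the monotone solution $\bar v(t,y)=1-U_0(e^{-y},t)$. By (13), it lies between two absolute positive multiples of $\mathbb E\min(1,e^{-y}\Xi_t)$. So it satisfies the hypothesis of Lemma 6(b). Since $\bar v(0,y)$ is comparable to $\omega(e^{-y})$, we again obtain (ii).

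Finally, compare a scale from (i) with the scale constructed in §5.1 or §5.2. By (T1), $\Psi$ is a dilation of $\psi_p$, and the convergence is locally uniform. The time-$h$ evolution of $\psi_p(x)$ is $\psi_p(xe^{\mu(p)h})$. So (T2) and (T1) give $s(t+h)/s(t)\to e^{\mu(p)h}$. ∎

## 6. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2(a).** Put $c=\mu(p)$ and $\beta=\beta_p$. Let $\bar v=v$ in class (M), and let $\bar v$ be as in §5.3 in class (F). In both cases $0\le v\le C\bar v$, by (13) in class (F).

Let $m(t)$ be the level-$1/2$ position of $\bar v$, defined as in §5.1. By Section 5, $m(t)-\log s(t)$ is bounded for large $t$.

Fix $q$ with $p<q<\min(2p,p_0)$. Since $g_p=p(c+\beta)$ and $\mu(q)<c$, we can fix $\varepsilon>0$ with
$$
\frac{g_p-\varepsilon}{c+\beta+2\varepsilon}\ge\frac q2,\qquad \kappa:=q(c-\varepsilon)-\Phi(q)>0 .
$$
By (4), the flow is Lipschitz in the supremum norm on bounded time intervals. Together with (12), this gives $m(t+r)-m(t)\to cr$ uniformly for $r\in[0,1]$. So for some $t_0$,
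$$
|m(t+r)-m(t)-cr|\le\varepsilon(1+r)\qquad(t\ge t_0,\ r\ge0). \tag{16}
$$
Redefine $m(t)=m(t_0)-c(t_0-t)$ for $t<t_0$. Then (16) holds for all $t\ge0$.

*A uniform tail bound.* Let $t\ge t_0$, let $y$ be large, and put $r=y/(c+\beta+2\varepsilon)$. By (16), $m(t)+y-\beta r>m(t+r)$. So $\bar v(t+r,m(t)+y-\beta r)\le1/2$, and Lemma 5 forces
$$
\bar v(t,m(t)+y)<e^{-(g_p-\varepsilon)r}\le e^{-qy/2}.
$$
For $t\le t_0$ we use $\bar v\le M_{q/2}H_{q/2}$ instead. Altogether,
$$
\bar v(t,y)^2\le Ce^{-q(y-m(t))}\qquad(t\ge0,\ y\in\mathbb R). \tag{17}
$$

*Comparison with the linear equation.* Let $v_{\rm lin}(t)=P_tv(0)$, so that $v_{\rm lin}(t,y)=A(e^{-y},t)$. For numbers $v_i\in[0,2]$,
$$
\Big|\sum_iv_i-1+\prod_i(1-v_i)\Big|\le\sum_{i<j}v_iv_j .
$$
Here $N$ is bounded and the $V_i$ are bounded below. So by (17), the nonlinear remainder in the equation for $v$ is at most $Ce^{-q(y-m(t))}$. Duhamel's formula and (16) give
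$$
|v_{\rm lin}-v|(t,y)\le C\int_0^te^{r\Phi(q)-q(y-m(t-r))}\,dr\le C'e^{-q(y-m(t))}. \tag{18}
$$
Apply $P_r$ to (18) at time $t-r$ and use (16) again:
$$
|v_{\rm lin}(t,y)-P_rv(t-r)(y)|\le Ce^{-\kappa r}e^{-q(y-m(t))}. \tag{19}
$$

Let $\varphi(y)=1-\psi_p(e^{-y})$ and $G(y)=e^{py}\varphi(y)$. Then $G(y)\uparrow\mathbb EW_p$ as $y\to\infty$. For fixed $r$, Theorem 1 gives, locally uniformly in $y$,
$$
P_rv(t-r)(\log s(t)+y)\ \longrightarrow\ P_r\varphi(y+cr)=e^{-py}\int G(y+cr+\xi)\,\pi_p^r(d\xi).
$$
The measure $\pi_p^r$ is the time-$r$ law of a compound Poisson process with mean $\beta r$, and $c+\beta>0$. So the integral tends to $\mathbb EW_p$ as $r\to\infty$.

By (18) and (19), the integral stays bounded as $r\to\infty$. Thus $\mathbb EW_p<\infty$, and we normalize it to $1$. Letting $t\to\infty$ and then $r\to\infty$ in (19) gives $A(x/s(t),t)\to x^p$, uniformly on compact subsets of $(0,\infty)$. Uniformity near $x=0$ follows from (18) and Theorem 1. ∎

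**Proof of Theorem 2(b).** Fix $q\in(p,p_0)$ and $\eta>0$. For $x>0$ we have $|\tilde u_0-u_0|\le\eta(1-u_0)+C_\eta x^q$. By (3) and (4),
$$
|\tilde u-u|(x/s(t),t)\le\eta+C_\eta x^qe^{t\Phi(q)}s(t)^{-q}.
$$
The last term tends to $0$, because $\log s(t)=\mu(p)t+o(t)$ and $\mu(q)<\mu(p)$. ∎

**Proof of Corollary 3.** By [BCG, §§3–4], the isotropic Fourier transform solves (1) with $N\le2$ and $0<a_i\le1$ almost surely. The measure $K$ has a nonzero absolutely continuous part, so (H1)–(H3) hold. We apply Theorem 1 in class (F), with $X$ one coordinate of the velocity. It remains to translate (ii).

Let $G(r)=f_0(|v|^2>r)$ and $p_1=\min(1,p_0)$. By isotropy, $\omega$ is comparable to
$$
\omega_1(x)=\int\min(1,x|v|^2)\,f_0(dv)=x\int_0^{1/x}G(r)\,dr .
$$
Since $\omega_1(x)\ge cx$ near $0$, we may replace $p_0$ by $p_1$ in (ii).

We have $G(r)\le\omega_1(1/r)$. For $0<q<1$, it follows that $\omega_1=O(x^q)$ if and only if $G=O(r^{-q})$. So the expressions in (ii) and in the corollary have the same lower limit $p$. If $p=p_1$, both conditions hold. If $p=0$, both fail.

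Let $0<p<p_1$. If $G(r)=r^{-p+o(1)}$, then the bounds above give $\omega_1(x)=x^{p+o(1)}$. Conversely, suppose $\omega_1(x)=x^{p+o(1)}$, and put $r'=r^{1+\varepsilon}$. Then
$$
r'\omega_1(1/r')\le r\,\omega_1(1/r)+r'G(r).
$$
Since $p<1$, this gives $G(r)\ge r^{-p(1+\varepsilon)+o(1)}$ for every $\varepsilon>0$. So the two conditions are equivalent.

In model (A) we have $a_1+a_2=1$. Hence $p_0>1$, $\mu(1)=0$ and $\psi_1(x)=e^{-x}$. For $p<1$ the profile is not Maxwellian, because $1-\psi_p(x)\ge cx^p$ near $0$. Finally, $p=1$ holds exactly when all moments of order less than $2$ are finite. ∎

## 7. Examples

**Example 1 (logarithmic factors).** In the setting of Theorem 2(a), let $1-u_0\sim x^p(\log\frac1x)^k$ with $k\in\mathbb R$. Then
$$
v_{\rm lin}(t,y)=e^{t\Phi(p)-py}\int G_0(y+\xi)\,\pi_p^t(d\xi),\qquad G_0(y):=e^{py}v(0,y)\sim y^k .
$$
By Chernoff's bound, $\xi/t$ concentrates exponentially at $-\Phi'(p)$ under $\pi_p^t$. Theorem 2(a) therefore gives
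$$
s(t)\sim\big[(\mu(p)-\Phi'(p))\,t\big]^{k/p}\,e^{\mu(p)t}.
$$

**Example 2 (no regular variation, no rescaling).** Consider the inelastic Kac model
$$
a_1=|\cos\vartheta|^{2/p},\qquad a_2=|\sin\vartheta|^{2/p},
$$
with $\vartheta$ uniform and $0<p<1$. For small $\varepsilon>0$,
$$
u_0(x)=\exp\big(-x^p(1+\varepsilon\cos\log x)\big)
$$
is the transform of a symmetric semistable law. This law lies in the domain of attraction of no stable law, since $1-u_0$ is not regularly varying. It does satisfy (ii).

Here convergence can be checked directly. Since $\sum_jw_j(t)^p=1$,
$$
u(x,t)=\mathbb E\exp\big(-x^p(1+\varepsilon\operatorname{Re}(x^{i}Z_t))\big),\qquad Z_t=\sum_jw_j(t)^{p+i},\qquad |Z_t|\le 1 .
$$
We have $\mathbb EZ_t=e^{t\Phi(p+i)}\to0$. Conditioning on the first branching shows that $M=\mathbb E|Z_t|^2$ satisfies
$$
M'\le\Phi(2p)M+|\mathbb EZ_t|^2,\qquad \Phi(2p)<0 .
$$
Hence $M\to0$, and $u(x,t)\to e^{-x^p}$.

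So the standard domain of attraction of a stable law is not necessary for convergence to equilibrium, contrary to the necessity statement of [GR].

**Example 3 (lattice weights).** Suppose all $a_i\in r^{\mathbb Z}$, and choose $p<p_0$ with $\mu(p)\neq0$. Fact A still applies, because $\mu(p)\tau$ has a density. Let $\chi>0$ be continuous, nonconstant and $(\log r)$-periodic, with $x\chi(\log x)$ increasing. Then
$$
u(x,t)=\psi_p\big(x\,\chi(\log x)\,e^{\mu(p)t}\big)
$$
solves (1), and its initial datum satisfies (ii). Modulo dilations, this solution is periodic and nonconstant in $t$, so (i) fails. Hence (H2) cannot be removed from Theorem 1.
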